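# Sharp many-sources asymptotics for Markov fluid queues, with a uniform formula for the Anick–Mitra–Sondhi model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the buffer distribution of a fluid queue fed by $N$ independent finite-state Markov sources, at levels of order $N$ and above, with relative error $O(1/N)$. The sources may all be different and need not be reversible. The upper tail requires no uniqueness or non-degeneracy hypothesis. For the Anick–Mitra–Sondhi model we obtain one explicit formula, valid in both tails, uniformly over all numbers of active sources and all levels $x\ge\varepsilon N$.

## 1. Known results and what is new

In the Anick–Mitra–Sondhi (AMS) model [1], $N$ identical on–off sources feed a buffer drained at rate $N\gamma$. Let $F_k(x)$ be the stationary probability that $k$ sources are on and the content is at most $x$.

Weiss [2] found the exponential decay rate of the overflow probability, and Morrison [3] found its prefactor. Dominici and Knessl [4] derived the leading term of $F_k(x)$ from the exact solution, in eleven separate regions and without error bounds. In [5] they treat the same problem by formal ray expansions.

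For general sources in continuous time, logarithmic asymptotics and bounds are due to Botvich and Duffield [6], Simonian and Guibert [7] and Mandjes [8]. Exact asymptotics are known in discrete time (Likhanov and Mazumdar [9]) and for Gaussian input (Dębicki and Mandjes [10]). We know of no exact asymptotics for general Markov fluid sources.

This paper proves the following.

1. **General sources.** Theorem 1 extends the main approximation of [4] to heterogeneous finite-state sources, with relative error $O(1/N)$. It covers joint and marginal distributions.
2. **An unconditional upper tail.** Theorem 2 allows several most likely overflow times, including degenerate ones.
3. **Uniformity as $x\to\infty$.** This determines, to relative error $O(1/N)$, the constant in the exponential tail of the buffer content.
4. **One formula for the AMS model.** Theorem 3 verifies our hypotheses at every point. It replaces eight regions of [4] ($\mathfrak R_1$–$\mathfrak R_3$ and II–VI), and all transitions between them, by a single formula with a uniform error bound.

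We do not treat $x=o(N)$, which contains the other three regions of [4]. For general sources, the lower tail requires condition (R−) below.

The proof uses no exact solution. It combines Bahadur–Rao tilting [11] with an identity for the maximum (Lemma 3), in the spirit of the crossing formulas of Rice and Beneš. The form of the answer follows Lugannani and Rice [12].

## 2. Results

### The model

A *type* $\alpha=(Q,v,\mu)$ consists of an irreducible generator $Q$ on a finite set, a non-constant real function $v$ on that set, and an initial law $\mu$. Fix a compact set $\mathcal T$ of types with state spaces of bounded size. We may assume that $\mathcal T$ contains every initial law for each of its pairs $(Q,v)$.

For a chain $Z$ of type $\alpha$, put $V_t=v(Z(t))$ and $A_t=\int_0^tV_s\,ds$. For independent chains $\mathbf Z=(Z_1,\dots,Z_N)$ with types in $\mathcal T$, put
$$W_t=\sum_n v_n(Z_n(t)),\qquad S_t=\int_0^tW_s\,ds,\qquad M=\sup_{t\ge0}S_t .$$

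The stationary content of a fluid queue is the supremum over $t$ of the net input during $[-t,0]$. So it has the law of $M$ when $Q_n$ is the time-reversed generator of source $n$ and $v_n$ is its input rate minus $\gamma$. Stationary initial laws give the marginal distribution. Point masses give the distribution conditional on the present states of the sources.

A *profile* is a probability measure $z$ on $\mathcal T$. Profiles carry the weak topology, and $\langle\cdot\rangle$ denotes integration against $z$. In statements about $M$, $z$ is the empirical distribution of the $N$ types. Call $z$ *admissible* if
$$\langle\pi_\alpha v\rangle<0<\langle\max v\rangle,$$
where $\pi_\alpha$ is the stationary law. This says that the queue is stable and can fill.

### Notation

Define
$$\Lambda(t,\theta,u)=\langle\log E e^{\theta A_t+uV_t}\rangle,$$
and let $\Sigma$ be its Hessian in $(\theta,u)$. The tilted law $\tilde P$ at $(t,\theta,u)$ reweights each source proportionally to $e^{\theta A_t+uV_t}$. The sources remain independent and follow their original dynamics after time $t$. Put
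$$a(t,\theta,u)=-\Big\langle\sum_{i,j}\tilde P(Z(t)=i)\,Q_{ij}\int_0^{v_j-v_i}e^{ur}dr\Big\rangle .$$
For $y>0$ let
$$Y_0=\sup_{t\ge0}\langle EA_t\rangle,\qquad I(t)=\sup_{\theta\ge0}\{\theta y-\Lambda(t,\theta,0)\}.$$

The saddle equations are
$$\Lambda_\theta(t,\theta,u)=y,\qquad \Lambda_u(t,\theta,u)=0. \tag{1}$$
When they have a solution $(\theta(t),u(t))$, it is unique by strict convexity. At this solution we set
$$J(t)=\theta y-\Lambda,\qquad \Pi(t)=\frac{a\,e^{-NJ(t)}}{2\pi\sqrt{\det\Sigma}} .$$

A *critical pair* is a pair $(\tau,\theta)$, with $\tau>0$, such that $(\tau,\theta,0)$ solves (1). At a critical pair with $a>0$ set
$$\mathcal I=\theta y-\Lambda,\qquad \mathcal V=\Sigma_{11}-\frac{\theta\det\Sigma}{a},\qquad w=\operatorname{sgn}(\theta)\sqrt{2\mathcal I}.$$

Call $(z,y)$ *regular* if one of the following holds.

- **(R+)** $y>Y_0$, the function $I$ has a unique minimiser $\tau$, and $I''(\tau)>0$.
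- **(R−)** There is a critical pair with $\theta\le0$, $a>0$, and $\langle\tilde EA_t\rangle<y$ for all $t\ne\tau$.

We will see that in both cases $\tau$ belongs to a critical pair with $a,\mathcal V>0$. This pair continues uniquely to nearby $(z,y)$.

### Theorems

**Theorem 1.** Let $z_0$ be admissible. Consider the formulas
$$\begin{aligned}P(M>Ny)&=\big(1+O(N^{-1})\big)\big[\Phi(-\sqrt N w)+\mathcal C\big],\\ P(M\le Ny)&=\big(1+O(N^{-1})\big)\big[\Phi(\sqrt N w)-\mathcal C\big],\end{aligned}\qquad \mathcal C=\frac{e^{-N\mathcal I}}{\sqrt{2\pi N}}\Big(\frac1{\theta\sqrt{\mathcal V}}-\frac1w\Big). \tag{2}$$
Here $\Phi$ is the standard normal distribution function, and $\mathcal C$ is defined by continuity at $\theta=0$.

(a) If $(z_0,y_0)$ is regular, then (2) holds uniformly in a neighbourhood of $(z_0,y_0)$.

(b) There is $y_1$ such that, for $z$ near $z_0$ and all $y\ge y_1$, condition (R+) holds and (2) holds uniformly.

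(c) Let $\ell_\alpha(\theta)$ be the Perron eigenvalue of $Q+\theta\operatorname{diag}v$, and let $\theta_\infty$ be the positive zero of $\ell=\langle\ell_\alpha\rangle$. At $\theta_\infty$, let $\nu_\alpha,r_\alpha$ be the left and right Perron vectors, with $\nu_\alpha\mathbf 1=\nu_\alpha r_\alpha=1$. Put $\sigma^2=\langle\operatorname{Var}_{\nu_\alpha}v\rangle$. For a suitable constant $C$, uniformly for $z$ near $z_0$ and $x\ge CN\log N$,
$$P(M>x)=\big(1+O(N^{-1})\big)\,\frac{\sigma\prod_n(\mu_nr_n)}{\ell'(\theta_\infty)\sqrt{2\pi N}}\;e^{-\theta_\infty x}.$$

For $\theta$ away from $0$, the smaller tail in (2) is asymptotic to $e^{-N\mathcal I}/(|\theta|\sqrt{2\pi N\mathcal V})$. The fixed-time Bahadur–Rao formula has $\Sigma_{11}$ in place of $\mathcal V$, so it gives the wrong constant in continuous time.

**Theorem 2.** Let $z_0$ be admissible and let $y_0>Y_0(z_0)$ be arbitrary. Then $I$ has finitely many minimisers. For every sufficiently small closed neighbourhood $U$ of them, uniformly for $(z,y)$ near $(z_0,y_0)$,
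$$P(M>Ny)=\big(1+O(N^{-1})\big)\int_U\frac{\Pi(t)}{\theta(t)}\,dt. \tag{3}$$
In particular, at $(z_0,y_0)$,
$$P(M>Ny_0)\sim C_0N^{-1/(2m)}e^{-N\min I}$$
for a constant $C_0>0$, where $2m$ is the largest order of a zero of $I-\min I$.

In the AMS model, a source turns on at rate $\lambda$, turns off at rate $1$, and emits at unit rate while on. Assume $\lambda/(1+\lambda)<\gamma<1$ and identify the profile with $z=k/N$. Then
$$F_k(x)=\binom Nk\frac{\lambda^k}{(1+\lambda)^N}\,P(M\le x).$$
Put
$$\rho=\gamma-\lambda(1-\gamma),\qquad \phi=\gamma+\lambda(1-\gamma),\qquad p=\theta+\lambda-1,$$
$$\Delta=\sqrt{p^2+4\lambda},\qquad b=(1+\lambda)\rho-\phi\theta,$$
$$\mathsf Y(s,\theta)=\rho\,\frac{\cosh\Delta s-1}{\Delta^2}+b\,\frac{\sinh\Delta s-\Delta s}{\Delta^3}.$$
The curves $s\mapsto(\mathsf Y,\gamma+\mathsf Y_s)$ are the rays of [5].

**Theorem 3.** For every $y>0$ and $z\in[0,1]$, the system
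$$\mathsf Y(\tau,\theta)=y,\qquad \mathsf Y_s(\tau,\theta)=z-\gamma \tag{4}$$
has exactly one solution in $(0,\infty)\times\mathbb R$, and $(z,y)$ is regular. With
$$H_\pm=\cosh\frac{\Delta\tau}2+\frac{1+\lambda\pm\theta}{\Delta}\sinh\frac{\Delta\tau}2,$$
we have
$$\mathcal I=\theta y+\tfrac\tau2\big(1+\lambda+(2\gamma-1)\theta\big)-z\log H_+-(1-z)\log H_-,$$
$$\mathcal V=\frac{\mathsf Y_{ss}\mathsf Y_\theta-\mathsf Y_s\mathsf Y_{s\theta}}{\rho H_+H_-}.$$
For each $\varepsilon>0$, both formulas (2) hold uniformly over $0\le k\le N$ and $y\ge\varepsilon$.

## 3. Preliminaries

Throughout, $N$ is large. Positive constants $c,C$ may change from line to line. They are uniform over the parameter set under discussion.

### Differential identities

Kolmogorov's forward equation gives
$$\Lambda_t=\theta\Lambda_u-ua. \tag{5}$$
At a critical pair it follows that $\Lambda_{t\theta}=\theta\Sigma_{12}$, $\Lambda_{tu}=\theta\Sigma_{22}-a$ and $\Lambda_{tt}=\theta\Lambda_{tu}$. Hence
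$$\det\frac{\partial(\Lambda_\theta,\Lambda_u)}{\partial(t,\theta)}=a\Sigma_{11}-\theta\det\Sigma=a\mathcal V. \tag{6}$$
If $a\mathcal V\neq0$, the implicit function theorem continues the pair, smoothly in $y$ and continuously in $z$. Along this continuation $\partial_y\mathcal I=\theta$.

By (1) and (5), $J'=ua$ and $\partial_yJ=\theta$. Differentiating (1) in $t$ at a critical pair gives $\Sigma(\theta',u'+\theta)^T=(0,a)^T$. Therefore
$$u'(\tau)=\frac{a\mathcal V}{\det\Sigma},\qquad J''(\tau)=\frac{a^2\mathcal V}{\det\Sigma}. \tag{7}$$

### One source

**Lemma 1.** Fix $t_0,B>0$. The following hold uniformly for $\alpha\in\mathcal T$, $t\ge t_0$ and real $|\theta|,|u|\le B$.

(a) On a complex neighbourhood of $(\theta,u)$ of fixed size,
$$\log Ee^{\theta A_t+uV_t}=t\ell_\alpha(\theta)+\chi_\alpha(\theta,u)+O(e^{-ct}),$$
with $\ell_\alpha,\chi_\alpha$ bounded and analytic. The expansion may be differentiated in $t,\theta,u$.

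(b) For every state $j$, we have $\tilde P(Z(t)=j)\ge c$ and
$$\big|\tilde E[e^{i\xi A_t}\mid Z(t)=j]\big|\le e^{-ct\min(\xi^2,1)}.$$

(c) There is $\eta_0>0$ such that, for $|\eta|\le\eta_0$,
$$\big|\tilde Ee^{i\xi A_t+i\eta V_t}\big|\le e^{-ct\min(\xi^2,1)-c\eta^2}.$$

In particular, $\Sigma\asymp\operatorname{diag}(t,1)$ as quadratic forms.

*Proof.* (a) The expectation equals $\mu e^{t(Q+\theta\operatorname{diag}v)}e^{uv}$. The Perron eigenvalue is simple and has positive eigenvectors. By compactness the spectral gap is uniform. Analytic perturbation gives the claim for large $t$, and compactness gives it for bounded $t$.

(b) The first bound holds because the entries of $e^{t_0(Q+\theta\operatorname{diag}v)}$ lie in $[c,C]$.

For the second, split $[0,t]$ into $\lfloor t/t_0\rfloor$ equal pieces and condition on the states at their endpoints. The integrals of $V$ over the pieces are then independent. On each piece, choose a route between the prescribed endpoints that visits two different values of $v$. Along this route the holding times have a positive density on a simplex, and the integral is a non-constant linear function of them.

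So the law of the integral dominates $c$ times Lebesgue measure on some interval of length $c$, uniformly by compactness. Its characteristic function therefore has modulus at most $1-c\min(\xi^2,1)$. Multiply over the pieces.

(c) Fix a small $\epsilon>0$. If $t\xi^2\ge\epsilon\eta^2$, use (b). Otherwise, since the tilted variance of $A_t$ is at most $Ct$ by (a),
$$\tilde E[e^{i\xi(A_t-\tilde EA_t)}\mid Z(t)=j]=1+O(\sqrt\epsilon\,|\eta|).$$
The characteristic function is then a convex combination, with weights at least $c$, of numbers of modulus in $[\frac12,1]$. The arguments of the terms with largest and smallest $v_j$ differ by an amount comparable to $|\eta|$. So the modulus is at most $1-c\eta^2$, which suffices.

Finally, (a) gives the upper bound on $\Sigma$ and (c) gives the lower bound. ∎

### Two tail bounds

For $z$ near an admissible profile, $\ell(0)=0$ and $\ell'(0)\le-c$. So for some $\epsilon>0$ we have $Ee^{\epsilon S_s}\le e^{CN-cNs}$ from every starting configuration. Apply Markov's inequality at integer times and use $|W|\le CN$. This gives a constant $L$, fixed from now on, such that from every starting configuration
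$$P\Big(\sup_{s\ge L}S_s>r\Big)\le e^{-N-\epsilon r}\qquad(r\ge0). \tag{8}$$

Next take independent, possibly time-inhomogeneous chains with bounded jump rates, and uniformly bounded functions $f_n$. On any time interval of bounded length,
$$P\Big(\sup_t\Big|\sum_n\big(f_n(Z_n(t))-Ef_n(Z_n(t))\big)\Big|>N\delta\Big)\le C\delta^{-1}e^{-cN\delta^2}. \tag{9}$$
To see this, apply Hoeffding's inequality on a grid whose mesh is a small multiple of $\delta$. The number of jumps in each cell is dominated by a Poisson variable whose mean is a small multiple of $N\delta$, and a Chernoff bound controls it.

### Local limit estimates

Let $g_0$ be a smooth even probability density supported in $[-1,1]$. Put
$$x=Ny,\qquad h=N^{-2},\qquad g(s)=h^{-1}g_0\big((s-x)/h\big).$$
Then $f_h(x):=Eg(M)$ is the density of $M+hY$, where $Y$ is independent of $M$ and has density $g_0$.

We also need a kernel, obtained by Ingham's construction [13]. Let $\hat\kappa$ be the indicator of $[-\eta_0/2,\eta_0/2]$ convolved with the uniform densities on $[-\epsilon j^{-4/3},\epsilon j^{-4/3}]$, $j\ge1$. For small $\epsilon$ it is smooth, supported in $[-\eta_0,\eta_0]$, and equal to $1$ near $0$.

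Its inverse Fourier transform $\kappa(r)$ is a constant times a product of sinc factors. At least $c|r|^{3/4}-1$ of them have modulus at most $\frac12$. Thus
$$|\kappa(r)|\le Ce^{-c|r|^{3/4}},\qquad \int\kappa=1,\qquad \int r\kappa=\int r^2\kappa=0 .$$
Put $\psi(r)=\int_r^\infty\kappa$. Since $|W|\le CN$,
$$|u|\le CN^{-1/3}\quad\Longrightarrow\quad |uW|\le C|W|^{2/3}. \tag{10}$$
For such $u$, the decay of $\kappa$ absorbs the factor $e^{|uW|}$.

**Lemma 2.** Let $t\ge t_0$ and $|\theta|,|u|\le B$.

(a) We have $\sup_r\tilde P(W_t\in[r,r+1])\le CN^{-1/2}$. For every function $f$ of the configuration,
$$|E[g(S_t)f(\mathbf Z_t)]|+|E[g'(S_t)f(\mathbf Z_t)]|\le \frac{Ce^{-N(\theta y-\Lambda)}}{\sqrt{Nt}}\;\tilde E\big[e^{-uW_t}|f(\mathbf Z_t)|\big].$$

(b) Suppose that (1) holds, $|u|\le CN^{-1/3}$ and $|r|\le C$. Then, for all $n$ and $j$,
$$E[g(S_t)\kappa(W_t+r);\,Z_n(t)=j]=\frac{e^{-NJ}}{2\pi N\sqrt{\det\Sigma}}\Big(e^{ur}\tilde P(Z_n(t)=j)+O(N^{-1})\Big).$$

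*Proof.* (a) Esseen's concentration inequality bounds the first probability by $C\int_{|\eta|\le\eta_0}|\tilde Ee^{i\eta W_t}|\,d\eta$. Now use Lemma 1(c).

For the second bound, change measure. The function of $S_t$ becomes $G(s)=e^{-\theta(s-x)}g(s)$ or $G(s)=e^{-\theta(s-x)}g'(s)$. In both cases $|\hat G|\le C$ on $[-1,1]$ and $\|\hat G\|_1\le Ch^{-2}$. Given $\mathbf Z_t$, the sources are still independent. Fourier inversion and Lemma 1(b) give
$$\big|\tilde E[G(S_t)\mid\mathbf Z_t]\big|\le C(Nt)^{-1/2}+Ch^{-2}e^{-cNt}\le C(Nt)^{-1/2}.$$

(b) After the change of measure, the function of $W_t$ is $e^{ur}e^{-u(W_t+r)}\kappa(W_t+r)$. Replace the middle factor by its quadratic Taylor polynomial. By (10), the pointwise error is at most $CN^{-1}e^{-c|W_t|^{3/4}}$. By (a), this changes the expectation by $O(N^{-2}t^{-1/2}e^{-NJ})$, which is allowed.

The new function has integral $e^{ur}$. Its Fourier transform is supported in $[-\eta_0,\eta_0]$ and has bounded derivatives.

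Apply Fourier inversion to $(S_t-x,W_t)$, with variables $(\xi,\eta)$, and put $\zeta=(\sqrt t\,\xi,\eta)$. For a small fixed $\epsilon$, the region $|\zeta|>\epsilon$ contributes $O(t^{-1/2}e^{-cN})$ to the tilted expectation. This follows from Lemma 1(c), applied to the other $N-1$ sources.

On $|\zeta|\le\epsilon$, write the integrand as $\mathcal A(\zeta)e^{N\Psi(\zeta)}$, where $e^{N\Psi}=\tilde Ee^{i\xi(S_t-x)+i\eta W_t}$. By (1) and Lemma 1(a),
$$\Psi=-\tfrac12(\xi,\eta)\Sigma(\xi,\eta)^T+\Psi_3(\zeta)+O(|\zeta|^4),$$
where $\Psi_3$ is a cubic form with bounded coefficients.

The amplitude $\mathcal A$ is the product of the two Fourier transforms and, for source $n$, the quotient
$$\tilde E[e^{i\xi A_t+i\eta V_t};Z(t)=j]\,\big/\,\tilde Ee^{i\xi A_t+i\eta V_t}.$$
Centring $A_t$ leaves this quotient unchanged, so $\mathcal A$ has bounded $C^2$ norm in $\zeta$. Also $\mathcal A(0)=e^{ur}\tilde P(Z_n(t)=j)+O(h)$.

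The linear part of $\mathcal A$ and the term $N\Psi_3$ are odd, so they integrate to zero against the Gaussian. The remaining error in the integrand is at most
$$C\big(|\zeta|^2+N|\zeta|^4+N^2|\zeta|^6\big)e^{-cN|\zeta|^2}.$$
Its integral in $(\xi,\eta)$ is $O(N^{-2}t^{-1/2})$. The Gaussian integral gives the main term. ∎

## 4. An identity for the maximum

Let $T=[t_1,t_2]$ and $M_T=\max_TS$. Let $\mathcal G$ be the generator of $\mathbf Z$, and regard $W$ as a function of the configuration. Put
$$q_t=P\Big(\max_{[t,t_2]}S=S_t\,\Big|\,\mathbf Z_t\Big),$$
$$\mathcal F(t)=E\big[g(S_t)\,\mathcal G(\psi\circ W)(\mathbf Z_t)\big],\qquad \mathcal R(t)=E\big[g'(S_t)W_t(\psi(W_t)-q_t)\big].$$

**Lemma 3.**
$$Eg(M_T)=\int_T(\mathcal F+\mathcal R)\,dt+E[g(S_{t_1})\psi(W_{t_1})]+E[g(S_{t_2})(1-\psi(W_{t_2}))].$$

*Proof.* The function $\bar S_t=\max_{[t,t_2]}S$ is piecewise linear, with derivative $W_t\mathbf 1\{\bar S_t=S_t\}$ almost everywhere. By the Markov property,
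$$Eg(M_T)=Eg(S_{t_2})-\int_TE[g'(S_t)W_tq_t]\,dt .$$
Dynkin's formula gives
$$E[g(S_t)\psi(W_t)]\Big|_{t_1}^{t_2}=\int_T\big(\mathcal F(t)+E[g'(S_t)W_t\psi(W_t)]\big)\,dt.$$
Combining the two identities proves the lemma. ∎

For a tilt solving (1), put $D(s)=\langle\tilde E(A_{t+s}-A_t)\rangle$. Then $D(0)=D'(0)=0$. We will use the condition
$$D(s)\le-c_0s^2\quad(0\le s\le L)\qquad\text{for a constant }c_0>0. \tag{D}$$
It holds whenever $D''(0)<0$ and $D<0$ on $(0,L]$. The function $D''$ depends continuously on $z$ and on the tilted laws of $Z(t)$, uniformly on $[0,L]$. So (D) persists under small perturbations among solutions of (1).

Call $t\ge t_0$ *good* if (1) has a solution with $|\theta|\le B$ and $|u|\le CN^{-1/3}$ that satisfies (D).

**Lemma 4.** Uniformly over good $t$ and over $t_2>t$,
$$\mathcal F(t)+\mathcal R(t)=\big(1+O(N^{-1})\big)\Pi(t).$$

*Proof.* We have $a=-D''(0)+O(|u|)\ge c$, and
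$$\mathcal G(\psi\circ W)=-\sum_n\sum_{i,j}\mathbf 1\{Z_n=i\}\,(Q_n)_{ij}\int_0^{v_n(j)-v_n(i)}\kappa(W+r)\,dr.$$
Lemma 2(b) therefore gives $\mathcal F=(1+O(N^{-1}))\Pi$.

It remains to bound $\mathcal R$. Since $|D'''|\le C$, we have $D''\le-c_0$ on a fixed interval $[0,\delta]$. Let $\mathcal B$ be the event that

- $\mathcal GW(\mathbf Z_{t+s})>-c_0N/2$ for some $s\le\delta$, or
- $S_{t+s}>S_t$ for some $s\ge\delta$.

Apply (9) to $\mathcal GW$ and to $W$, whose tilted means are $ND''(s)$ and $ND'(s)$. Together with (D) and (8), this gives $\tilde P(\mathcal B)\le Ce^{-cN}$.

For a small fixed $\epsilon$,
$$\mathcal Ge^{\epsilon W}\le e^{\epsilon W}(\epsilon\,\mathcal GW+C\epsilon^2N).$$
So $e^{\epsilon W}$ is a supermartingale until $\mathcal GW$ first exceeds $-c_0N/2$. If $S$ later exceeds $S_t$ and $\mathcal B$ does not occur, then $W$ becomes positive before that stopping time. Hence, on $\{W_t<0\}$,
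$$1-q_t\le e^{\epsilon W_t}+P(\mathcal B\mid\mathbf Z_t).$$
On $\{W_t>0\}$ we have $q_t=0$.

By (10) and the first bound in Lemma 2(a),
$$\tilde E\big[e^{-uW_t}|W_t|\,|\psi(W_t)-q_t|\big]\le C\tilde Ee^{-c|W_t|^{3/4}}+CNe^{CN^{2/3}-cN}\le CN^{-1/2}.$$
The second bound in Lemma 2(a) now gives $|\mathcal R|\le CN^{-1}t^{-1/2}e^{-NJ}\le C\Pi/N$. ∎

## 5. Proofs of Theorems 1 and 2

In each case we estimate $f_h$ and integrate. The smoothing is then removed by
$$P(M+hY>x+h)\le P(M>x)\le P(M+hY>x-h)$$
and the complementary inequalities. This is harmless, because our main terms change by a factor $1+O(h)$ when $x$ moves by $h$.

### 5.1 The minimisers of $I$

Put $t_*=y/\langle\max v\rangle$. The essential supremum of $A_t$ is $t\max v$, so $I=\infty$ on $[0,t_*)$. On $(t_*,\infty)$, $I$ is continuous and its defining supremum is attained at a unique $\theta_1(t)$.

Where $I>0$ on this interval, we have $\theta_1>0$, the function $I$ is analytic, and
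$$I'=-\Lambda_t=-\theta_1\Lambda_u,\qquad \Sigma_{11}I''=\Lambda_{t\theta}^2-\Lambda_{tt}\Lambda_{\theta\theta}. \tag{11}$$
Its critical points there correspond exactly to critical pairs with $\theta>0$. At such a point,
$$\Sigma_{11}I''=\theta(a\Sigma_{11}-\theta\det\Sigma)=\theta a\mathcal V. \tag{12}$$

**Lemma 5.** Let $z$ be admissible and $y>Y_0$. Then $I$ attains its minimum $I_*$ at finitely many points. Each gives a critical pair with $\theta>0$ and $a>0$ that satisfies (D).

*Proof.* The function $I$ is positive and lower semicontinuous, and stability gives $I(t)\ge ct-C$. So the minimum is attained.

We first exclude $t_*$. If $I(t_*)<\infty$, then $I(t_*)=-\langle\log P(A_{t_*}=t_*\max v)\rangle$. Condition each source on this event and apply Jensen's inequality. For $\vartheta>0$ this gives
$$\Lambda(t_*+s,\vartheta,0)\ge-I(t_*)+\vartheta\big(y+s\langle\max v\rangle-Cs^2\big).$$
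Taking $\vartheta=\theta_1(t_*+s)$ shows that $I(t_*+s)<I(t_*)$ for small $s>0$.

The minimisers therefore form a compact subset of $(t_*,\infty)$, which is finite by analyticity. At a minimiser $\tau$, formula (12) and $I''\ge0$ give $a>0$, that is, $D''(0)<0$.

For $s>0$ and $\vartheta=\theta_1(\tau+s)$, the strict Jensen inequality gives
$$\Lambda(\tau+s,\vartheta,0)-\Lambda(\tau,\theta,0)=\big\langle\log\tilde Ee^{\vartheta A_{\tau+s}-\theta A_\tau}\big\rangle>\vartheta(y+D(s))-\theta y.$$
Thus $\vartheta D(s)<I(\tau)-I(\tau+s)\le0$, and (D) follows. ∎

### 5.2 Theorem 2, and Theorem 1(a) under (R+)

Choose $t_0$ so small that $S_t<x-1$ for all $t\le t_0$. Apply Lemma 3 on $[t_0,t_2]$ and let $t_2\to\infty$. Since $S_t\to-\infty$, the boundary terms vanish and the left side tends to $f_h(x)$.

Put $I_B(t)=\max_{0\le\theta\le B}\{\theta y-\Lambda(t,\theta,0)\}$. Lemma 2(a) with $u=0$ gives, uniformly in $t_2$,
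$$|\mathcal F(t)|+|\mathcal R(t)|\le C\sqrt{N/t}\;e^{-NI_B(t)}. \tag{13}$$

The continuous functions $I_B$ increase to $I$, and $I_B(t)\ge ct-C$. By compactness, for large $B$ we have $I_B=I$ on $U$ and $I_B\ge I_*+c$ off $U$. Both statements persist near $(z_0,y_0)$.

Near $U$, the function $I-I_*$ is nonnegative and has bounded second derivative. Hence $|I'|^2\le C(I-I_*)$ on $U$. By (11), $|\Lambda_u(t,\theta_1,0)|\le C|I'|$. Strong convexity of $\Lambda$ in $(\theta,u)$ then gives, on $U$,
$$|\theta(t)-\theta_1(t)|+|u(t)|\le C|I'(t)|,\qquad I\le J\le I+C(I-I_*). \tag{14}$$

By Lemma 5 and (14), every point of
$$U_N=\{t\in U:I(t)\le I_*+N^{-2/3}\}$$
is good. The integral of (13) off $U_N$, and the integral of $\Pi$ over $U\setminus U_N$, are both $O(e^{-NI_*-cN^{1/3}})$. On the other hand, (14) gives $\int_U\Pi\ge cN^{-1/2}e^{-NI_*}$. Lemma 4 therefore yields
$$f_h(Ny)=\big(1+O(N^{-1})\big)\int_U\Pi(t)\,dt. \tag{15}$$

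The maximiser defining $I_B(t)$ is at least $c$, because $y-\langle EA_t\rangle\ge ct$ and $\Sigma_{11}\le Ct$. Using this same tilt at a level $y'\ge y$ in Lemma 2(a) gives
$$f_h(Ny')\le CNe^{-NI_*-cN(y'-y)}. \tag{16}$$

Integrate (15) over levels $y'\in[y,y+\epsilon]$, using $\partial_yJ=\theta$ and one integration by parts. Bound the rest by (16). This proves (3).

By (14), the functions $J-I_*$ and $I-I_*$ vanish to the same orders. Laplace's method gives the last assertion of Theorem 2.

Under (R+), formula (12) gives $\mathcal V>0$. Laplace's method and (7) turn (15) into
$$f_h(Ny)=\big(1+O(N^{-1})\big)\frac{e^{-N\mathcal I}}{\sqrt{2\pi N\mathcal V}}. \tag{17}$$
They turn (3) into the same expression divided by $\theta$. This is equivalent to (2), because $\Phi(-r)=\Phi'(r)(r^{-1}+O(r^{-3}))$ as $r\to\infty$.

### 5.3 Theorem 1(a) under (R−)

Here $\mathcal V\ge\Sigma_{11}>0$ at $(z_0,y_0)$. For nearby $(z,y)$ take $T=[\tau-N^{-1/3},\tau+N^{-1/3}]$. Condition (R−) implies (D), so every point of $T$ is good.

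By (7), $u(t_1)<0<u(t_2)$ and $J(t_i)\ge\mathcal I+cN^{-2/3}$. By (10), the functions $e^{-u(t_1)W}\psi(W)$ and $e^{-u(t_2)W}(1-\psi(W))$ are bounded. Lemma 2(a) shows that the boundary terms in Lemma 3 are $O(e^{-N\mathcal I-cN^{1/3}})$. Lemma 4 and Laplace's method then give (17) with $Eg(M_T)$ on the left.

**Replacing $M_T$ by $M$.** Use the tilt $(\tau,\theta,0)$. Under it, each source is a Markov chain with jump rates $Q_{ij}e_j/e_i$, where $e_i=E_ie^{\theta A_{(\tau-t)^+}}$. These rates are bounded and continuous in $t$. So $\langle\tilde EA_t\rangle$ is $C^2$ in $t$, depends continuously on the parameters in the $C^2$ sense, and has second derivative $-a$ at $\tau$. By (R−), near $(z_0,y_0)$,
$$\langle\tilde EA_t\rangle\le y-c(t-\tau)^2\qquad(0\le t\le\tau+L).$$

Put $\Xi=N^{-1}\sup_{t\le\tau+L}|W_t-\tilde EW_t|$. On the same interval,
$$S_t-S_\tau\le N\big(\Xi|t-\tau|-c(t-\tau)^2\big).$$
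Now (8) and (9) give
$$\tilde P(M\ne M_T)\le Ce^{-cN^{1/3}},\qquad \tilde P(M-S_\tau>r)\le C\sqrt N\,e^{-c_1r}\quad(r\ge1).$$

Shrink the neighbourhood so that $\theta\le c_1/4$. If $g(M)\ne g(M_T)$, then $S_\tau\le x+1$ and $M\ge x-1$. Hence $-\theta(S_\tau-x)\le C+\theta^+(M-S_\tau)$. By a change of measure and Cauchy–Schwarz,
$$|Eg(M)-Eg(M_T)|\le Ch^{-1}e^{-N\mathcal I}\,\tilde E\big[e^{\theta^+(M-S_\tau)};M\ne M_T\big]\le Ce^{-N\mathcal I-cN^{1/3}}.$$
This proves (17) near $(z_0,y_0)$.

**Integration when $\theta<0$ at $(z_0,y_0)$.** Integrate (17) over $[y-\epsilon,y]$. Since $M\ge S_\tau$, Chernoff's inequality bounds the remaining lower tail by $Ce^{-N\mathcal I-cN}$. We obtain
$$P(M\le Ny)=\big(1+O(N^{-1})\big)\frac{e^{-N\mathcal I}}{|\theta|\sqrt{2\pi N\mathcal V}},$$
which gives (2).

**Integration when $\theta=0$ at $(z_0,y_0)$.** Then $y_0=Y_0(z_0)$. For a small fixed $\epsilon$, (8) and (9) give $P(|M-Ny_0|>\epsilon N)\le Ce^{-c_2N}$ for $z$ near $z_0$. We restrict $(z,y)$ so that $\mathcal I\le c_2/2$, which makes this probability negligible.

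We have $\partial_y\mathcal I=\theta$. Where $\theta=0$, we also have $\mathcal I=0$ and $\partial_y\theta=1/\mathcal V$. So $w$ is a smooth coordinate in place of $y$, and $G(w)=w/(\theta\sqrt{\mathcal V})$ is smooth and positive, with $G(0)=1$. In this coordinate the main term of (17) becomes the measure $\sqrt N\,\Phi'(\sqrt Nw)G(w)\,dw$.

Write $G=1+wG_1$ and integrate the second term by parts. The boundary term at $w$ is $\pm N^{-1/2}\Phi'(\sqrt Nw)G_1(w)=\pm\mathcal C$. The remaining integral is $O(N^{-1})$ times the corresponding Gaussian tail, and this tail is comparable to the whole integral. This proves (2).

### 5.4 Theorem 1(b) and (c)

The function $\ell$ is strictly convex, with $\ell(0)=0$ and $\ell'(0)<0$. Also $\ell(\theta)\ge\theta\langle\max v\rangle-C$. So $\theta_\infty$ exists, and $\ell_1:=\ell'(\theta_\infty)>0$. Take $t_0=1$ and $B>\theta_\infty+1$.

**Locating the minimiser.** Test $\theta=\theta_\infty+c(y-\ell_1t)/(y+t)$ in the definition of $I_B$. By Lemma 1(a),
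$$I_B(t)\ge\theta_\infty y-C+c\,\frac{(y-\ell_1t)^2}{y+t}.$$
At $t=y/\ell_1$ we have $\theta_1=\theta_\infty+O(1/y)$, so $I(t)\le\theta_\infty y+C$.

For large $y$ and $|t/y-1/\ell_1|\le\epsilon$, the maximiser $\theta_1$ is close to $\theta_\infty$. There (11) gives $I'=-\ell(\theta_1)+O(e^{-cy})$ and $I''\asymp1/y$. Hence (R+) holds, with $\theta=\theta_\infty+O(e^{-cy})$ and $\tau=y/\ell_1+O(1)$. Moreover,
$$I_B(t)-\mathcal I\ge c\,\frac{(t-\tau)^2}{y+t}\qquad(t\ge1). \tag{18}$$

**Good times.** Put $U_N=\{t:|t-\tau|\le N^{-1/3}\sqrt y\}$. On this set $|I'|\le CN^{-1/3}y^{-1/2}$. By strong convexity, (1) has a solution within $CN^{-1/3}y^{-1/2}$ of $(\theta_1(\tau),0)$. As $y\to\infty$, the tilted law of $Z(t)$ therefore tends uniformly to $\nu_\alpha$.

For these limiting laws,
$$\big\langle\log E_{\nu_\alpha}e^{\theta_\infty A_s}\big\rangle=s\,\ell(\theta_\infty)=0 .$$
Jensen's inequality gives $D(s)<0$ for $s>0$. Expanding at $s=0$ gives $D'(0)=0$ and $D''(0)=-\theta_\infty\sigma^2$. So all of $U_N$ is good for large $y$. By (18), the integral of (13) off $U_N$ is $O(e^{-N\mathcal I-cN^{1/3}})$, uniformly in $y$.

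**Laplace's method.** Put $s=t/y$ and write (1) as $\Lambda_\theta/y=1$, $\Lambda_u=0$. By Lemma 1(a), the left sides have derivatives of each order in $(s,\theta,u)$ bounded uniformly in $y$. Their Jacobian in $(\theta,u)$ is $\det\Sigma/y\asymp1$.

Thus $J/y$, $\det\Sigma/y$ and, by (5), $a$ have bounded derivatives in $s$. By (11) and (12), $\mathcal V\asymp1$. By (7), the second derivative of $J/y$ in $s$ at the minimiser is comparable to $1$. Laplace's method with large parameter $Ny$ gives (17), uniformly for $y\ge y_1$.

**Integration.** Estimate (16) remains uniform, by (18). By (6), the critical pair has bounded derivatives in $y$, given by
$$\partial_y(\tau,\theta)=\frac{(\Sigma_{12},\;a-\theta\Sigma_{22})}{a\mathcal V}.$$
So does $\mathcal V=(\Lambda_{t\theta}^2-\Lambda_{tt}\Lambda_{\theta\theta})/(\theta a)$. One integration by parts proves (b).

Finally, up to errors $O(e^{-cy})$,
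$$a=\theta_\infty\sigma^2,\qquad \theta\sqrt{\mathcal V}=\ell_1/\sigma,\qquad \mathcal I=\theta_\infty y-\langle\log\mu r_\alpha\rangle.$$
For $y\ge C\log N$ these errors are $O(N^{-2})$, which proves (c). ∎

## 6. Proof of Theorem 3

### 6.1 Critical pairs

Let $e_i(s)=E_ie^{\theta A_s}$, where $0$ means off and $1$ means on. Exponentiating the $2\times2$ matrix gives
$$(e_1(\tau),e_0(\tau))=e^{-\tau(1+\lambda+(2\gamma-1)\theta)/2}\,(H_+,H_-).$$
This yields the formula for $\mathcal I$. By the backward equations, $\omega=e_1/e_0$ satisfies
$$\omega'=1+p\omega-\lambda\omega^2,\qquad \omega(0)=1,\qquad \exp\int_0^\tau(\omega^{-1}+\lambda\omega)\,ds=H_+H_- .$$

Under the tilt $(\tau,\theta,0)$, at time $\tau-s$ a source turns on at rate $\lambda\omega(s)$ and off at rate $1/\omega(s)$. The mean fraction $\zeta(s)$ of active sources at that time solves
$$\zeta'=\zeta/\omega-\lambda\omega(1-\zeta), \tag{19}$$
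with $\zeta(\tau)=z$.

For any solution of (19), put $R=\zeta/\omega+\lambda\omega(1-\zeta)$. Differentiation gives
$$R'=-p\zeta',\qquad \zeta''=2\lambda(2\zeta-1)-pR.$$
The solution with $\zeta(0)=\gamma$ therefore satisfies
$$R=\phi-p(\zeta-\gamma),\qquad \zeta'(0)=\rho,\qquad \zeta''=\Delta^2(\zeta-\gamma)+b.$$
So this solution equals $\gamma+\mathsf Y_s$.

Put $\delta=z-\gamma-\mathsf Y_s(\tau,\theta)$. Since (19) is linear, at $(\tau,\theta,0)$ we have
$$\Lambda_u=\frac{\delta}{H_+H_-},\qquad \Lambda_\theta=\mathsf Y(\tau,\theta)+\delta\,\Omega(\tau,\theta)$$
for a smooth function $\Omega$. So the critical pairs are exactly the solutions of (4). At such a pair $a=\rho$, and (6) gives
$$\rho\,\mathcal V=\frac{\mathcal J}{H_+H_-},\qquad \mathcal J:=\mathsf Y_{ss}\mathsf Y_\theta-\mathsf Y_s\mathsf Y_{s\theta}.$$

### 6.2 Non-degeneracy

**Lemma 6.** We have $\mathcal J>0$ at every solution of (4) with $y>0$ and $z\in[0,1]$.

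*Proof.* Put $r=\Delta s$, $\beta=-b/(\rho\Delta)$, $\mathrm{ch}=\cosh r$ and $\mathrm{sh}=\sinh r$. Then $\mathsf Y=\rho\Delta^{-2}f$, where
$$f=\mathrm{ch}-1-\beta(\mathrm{sh}-r).$$
With primes denoting derivatives in $r$, define
$$K_0=(\mathrm{ch}-1)f'-(\mathrm{sh}-r)f'',\qquad K_1=\beta K_0-(f')^2+2ff''.$$
Using $\Delta_\theta=p/\Delta$ and $\beta_\theta=\phi/(\rho\Delta)-\beta p/\Delta^2$, we obtain
$$\mathcal J=\rho\Delta^{-3}\Big(\phi K_0-\frac{p\rho}{\Delta}K_1\Big). \tag{20}$$
Direct differentiation, with $f'''=f'-\beta$, gives
$$K_j'f''-K_jf'''=(f')^{j+2},\qquad K_j(0)=0\qquad(j=0,1). \tag{21}$$

Suppose first that $f''>0$ on $[0,\Delta\tau]$. By (20) and (21),
$$\mathcal J=\rho\Delta^{-3}f''(\Delta\tau)\int_0^{\Delta\tau}R\,(f'/f'')^2\,dr.$$
This is positive, because $\zeta\in[0,1]$ implies $R>0$.

Otherwise $f''$ has a zero $r_0\le\Delta\tau$, and $\beta=\coth r_0>1$. Then $f''<0$ beyond $r_0$, and $f'<1$ everywhere. On $(0,\infty)$, $f'$ changes sign only at $2r_0$, so $f$ has a single positive zero $r_1>2r_0$. Since $y>0$, we have $\Delta\tau<r_1$.

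As $|p|<\Delta$ and $\rho<\phi$, by (20) it suffices to prove that $0\le K_1<K_0$ on $[r_0,r_1]$.

*Proof that $K_1\ge0$.* By (21), the maximum of $K_1/f''$ on $(r_0,\infty)$ is attained at $2r_0$. There $f''=-1$, $\beta=\mathrm{sh}/(\mathrm{ch}-1)$, and
$$(\mathrm{ch}-1)K_1=3\,\mathrm{sh}\,(\mathrm{sh}-r)-2(\mathrm{ch}-1)^2=\sum_{n\ge6\text{ even}}(2^{n-1}+4-3n)\frac{r^n}{n!}>0.$$
So $K_1/f''<0$ on $(r_0,\infty)$, and hence $K_1\ge0$ on $[r_0,\infty)$.

*Proof that $K_1<K_0$.* At $r_0$ this follows from (21), since $f'''<0$ and $0<f'<1$ there. On $(r_0,\infty)$ the function $(K_0-K_1)/f''$ increases, again by (21). So it suffices to check the inequality at $r_1$.

At $r_1$ we have $\beta=(\mathrm{ch}-1)/(\mathrm{sh}-r)$. Substitution gives
$$(\mathrm{sh}-r)^2(K_0-K_1)=P_1^2-(r-1+e^{-r})P_2, \tag{22}$$
where
$$P_1=r\,\mathrm{sh}-2\,\mathrm{ch}+2>0,\qquad P_2=\mathrm{ch}^2-4\,\mathrm{ch}+3+2r\,\mathrm{sh}-r^2\mathrm{ch}.$$
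We have $0<r-1+e^{-r}\le r\tanh(r/2)$, the second inequality being equivalent to $r\le\sinh r$. Moreover,
$$\begin{aligned}P_1^2\coth\tfrac r2-rP_2&=\tfrac12(r^2+4)\sinh2r-\tfrac52r\cosh2r-(r^2+4)\,\mathrm{sh}+(r^3+4r)\,\mathrm{ch}-\tfrac32r\\&=\sum_{n\ge3\text{ odd}}\big[2^{n-3}(n^2-11n+16)+(n-1)(n^2-3n+4)\big]\frac{r^n}{n!}.\end{aligned}$$
The bracket vanishes for $n=3,5,7$ and equals $336$ for $n=9$. Both its terms are positive for $n\ge11$. So $P_1^2>r\tanh(r/2)P_2$. It follows that (22) is positive, whatever the sign of $P_2$. ∎

### 6.3 Existence, uniqueness and regularity

**Solutions with $\theta>0$.** By Lemma 6 and (12), every critical point of $I$ in $(t_*,\infty)$ with $I>0$ is a strict local minimum. Hence $I$ has no positive local maximum there.

Such a critical point must then be the only global minimiser on $(t_*,\infty)$. Otherwise a positive local maximum would lie between it and another point where $I$ is no larger. In particular $I>0$ everywhere, so $y>Y_0$.

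Conversely, if $y>Y_0$, Lemma 5 provides a solution with $\theta>0$. So such a solution exists exactly when $y>Y_0$. It is then unique, and (R+) holds.

**Solutions with $\theta\le0$.** Here $b>0$, so $\mathsf Y_s$ increases from $0$ to $\infty$. If $z\le\gamma$, there is no solution, and $Y_0=0$.

If $z>\gamma$, the second equation of (4) determines $\tau(\theta)$, and
$$\frac{d}{d\theta}\mathsf Y(\tau(\theta),\theta)=\frac{\mathcal J}{\mathsf Y_{ss}}>0.$$
At $\theta=0$ we have $\mathsf Y=Y_0$. As $\theta\to-\infty$, the bound $\mathsf Y_s\ge bs^2/2$ gives $\mathsf Y\le\tau\to0$. So there is exactly one solution for $0<y\le Y_0$, and none otherwise.

Before time $\tau$, the tilted mean fraction of active sources exceeds $\gamma$. After time $\tau$, it decreases from $\gamma$ to $\lambda/(1+\lambda)$. Thus (R−) holds.

**Uniformity.** Every $(z,y)$ is therefore regular, with a unique critical pair. Cover $[0,1]$ by finitely many neighbourhoods from Theorem 1(b), and let $y_1$ be the largest of their thresholds. Then cover $[0,1]\times[\varepsilon,y_1]$ by finitely many neighbourhoods from Theorem 1(a). This proves Theorem 3. ∎
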